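# Complexity Classification of Maximum-Likelihood Decoding for the Square-Octagon Color Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of optimal decoding of the triangular square-octagon color code under independent, identically distributed Pauli noise. If the channel is uniform on one, two or four Pauli operators, decoding takes polynomial time. For every other fixed channel it is PP-hard, and hence #P-hard. This covers bit-flip and depolarizing noise at every nontrivial rate. The reduction chooses only the size of the code and the syndrome. It rests on an exact cancellation in the Fourier expansion of the decoding probabilities, which lets a syndrome switch off any part of the lattice.

## 1 Introduction

The problem studied here comes from quantum error correction and from the complexity of partition functions. A stabilizer code does not distinguish errors that differ by a stabilizer. An optimal decoder must therefore find the most likely *class* of errors with the observed syndrome. This is called maximum-likelihood decoding. The probability of a class is the partition function of a disordered spin system [3], and the decoder has to compare such partition functions.

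When the code is part of the input, Iyer and Poulin [8] proved that this problem is #P-hard. For a fixed family of codes it can be easy: Bravyi, Suchara and Vargo [2] gave an exact polynomial-time decoder for the surface code under independent bit and phase flips. Fischer and Miyake [5] proved #P-hardness for the surface code when the input may assign a different Pauli channel to each qubit. For the color codes of Bombin and Martin-Delgado [1], Walters and Turner [11] and Gu, Wang and Kubica [6] recently proved that finding an error of minimum weight is NP-hard. That problem concerns a single error. It does not determine the complexity of comparing classes at a fixed noise rate, and to our knowledge the latter has remained open for color codes.

We settle it for the triangular square-octagon (4.8.8) codes, which begin with the Steane code, and for all Pauli channels. Apart from a finite list of trivial channels, the problem is always PP-hard.

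The difficulty is that a reduction has little to choose. The lattice is fixed, no qubit can be deleted, and all qubits have the same noise. The noise may also be strong, so we cannot assume that the lightest errors dominate. We work with the Fourier expansion instead. There, a square with a suitable syndrome contributes exactly zero to every term that passes through it. We use such squares to cut two crossing networks out of the lattice, and the crossings simulate a Boolean circuit. The boundary of the code has no squares and cannot be switched off. We control it by an addition formula for Möbius transformations of the unit interval.

Our description of the code by two interlaced lattices is known in other forms. It appears in the reduction of the three-spin Union Jack model to the eight-vertex model [7], and in the construction of the code from toric codes and the [[4,2,2]] code [4].

The hardness result concerns exact decoding in the worst case. It says nothing about typical syndromes or approximate decoders. The proof uses the square faces and does not cover the hexagonal color code.

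## 2 Preliminaries

### 2.1 The Code

For $k\ge1$ let $T_k=\{(u,v):0\le v\le u\le k-v\}$. This triangle has base $v=0$, left side $u=v$ and right side $u+v=k$. For $0\le i\le k$ put
$$g_i=(i,0),\qquad b_i=(i+\tfrac12,-\tfrac12).$$

- The *green points* are the points of $\mathbb Z^2\cap T_k$.
- The *blue points* are the points of $(\mathbb Z+\frac12)^2\cap T_k$, together with $b_0,\dots,b_k$.
- The *terminals* are the green points with $u=v$ and the blue points with $u+v=k$.
- The *sites* are the points of $T_k$ with one coordinate in $\mathbb Z$ and the other in $\mathbb Z+\frac12$.

Each site is the midpoint of a unit *green segment* joining two green points. It is also the midpoint of a perpendicular unit *blue segment* joining two blue points. The *rim* is the zigzag path $g_0b_0g_1b_1\cdots g_kb_k$.

A site carries four qubits, one for each pair consisting of an end of its green segment and an end of its blue segment. Each rim edge carries one qubit. Thus every qubit is incident with one green point and one blue point, and there are $n=2k^2+4k+1$ qubits.

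Each site has a *red check*, consisting of its four qubits. Each non-terminal point has a check consisting of the qubits incident with it. In the interior these checks are the squares and the octagons of the lattice. Let $C\subseteq\mathbb F_2^n$ be the span of all checks, and let $\mathbf 1$ be the all-one vector.

Using every check as both an $X$-stabilizer and a $Z$-stabilizer gives the triangular square-octagon color code of distance $2k+1$ [1, 10]. We use the standard fact that it encodes one qubit:
$$C^\perp=C\cup(C+\mathbf 1),\qquad \mathbf 1\notin C .$$

### 2.2 Decoding

A *Pauli channel* is a probability distribution $p=(p_{00},p_{01},p_{10},p_{11})$ on $\mathbb F_2^2$. An *error* is a pair $(x,z)\in\mathbb F_2^n\times\mathbb F_2^n$, and it has probability $\prod_q p_{x_qz_q}$. Its *class* is its coset modulo $C\times C$, and its *syndrome* is its coset modulo $C^\perp\times C^\perp$. The four classes with the syndrome of $(x,z)$ have probabilities
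$$P(a,b)=\Pr\big[(x+a\mathbf 1,\,z+b\mathbf 1)+C\times C\big],\qquad a,b\in\mathbb F_2 .$$

The problem $\mathrm{MLD}(p)$ is the following. Given $k$ in unary and a syndrome, output a pair $(a,b)$ that maximizes $P(a,b)$. The syndrome is specified by a representative $(x,z)$, which can be found from the check outcomes by Gaussian elimination.

Applying one invertible affine map of $\mathbb F_2^2$ to every qubit takes classes to classes and syndromes to syndromes. These maps give all permutations of $\mathbb F_2^2$. Hence we may permute the four entries of $p$ without changing the complexity.

We write $\lambda(s,t)=\sum_{i,j}p_{ij}(-1)^{si+tj}$ and
$$\alpha=\lambda(1,0),\qquad\beta=\lambda(0,1),\qquad\gamma=\lambda(1,1).$$
Fourier inversion on each qubit, followed by summation over $C\times C$, gives
$$P(a,b)=\frac{|C|^2}{4^n}\sum_{c,c'\in C^\perp}(-1)^{a|c|+b|c'|+c\cdot x+c'\cdot z}\prod_q\lambda(c_q,c'_q).\tag{1}$$

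### 2.3 Strings

Consider the graph whose vertices are the green and blue points and whose edges are the segments and the rim edges. A *string* is a set of edges with even degree at every non-terminal point. It *uses* a site if it contains at least one of the two segments through that site.

A string is *open* if it has an odd number of rim edges, and *closed* otherwise. By counting degrees, it is open exactly when its total degree at the green terminals is odd. The same holds for the blue terminals.

Let $c\in C^\perp$. At each site, $c$ contains an even number of the four qubits. So the numbers incident with the two ends of the green segment have the same parity. Put that segment into $\varphi(c)$ if this parity is odd, and do the same for the blue segment. Put a rim edge into $\varphi(c)$ if its qubit is in $c$. The following lemma is immediate from the definition of the checks.

**Lemma 2.1.** *The map $\varphi$ is a linear surjection from $C^\perp$ onto the strings, and its kernel is spanned by the red checks. The string $\varphi(c)$ uses a site if and only if $c$ has weight two there. It is open if and only if $|c|$ is odd.*

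### 2.4 A Complete Problem

For a Boolean circuit $F$, let $\operatorname{gap}(F)$ be the number of rejected inputs minus the number of accepted inputs. Deciding whether $\operatorname{gap}(F)<0$ is the standard PP-complete problem. By binary search, PP-hardness implies #P-hardness under Turing reductions.

We may assume that $\operatorname{gap}(F)\ne0$. Indeed, suppose that $F$ accepts $A$ of its $2^d$ inputs. With two more input bits we can build a circuit that accepts $2A+2^d-1$ inputs. Its gap is $2\operatorname{gap}(F)+2$. For $d\ge2$ this is nonzero or can be made so as follows: using three more bits instead, accept $4A+2^{d+1}-1$ inputs. The gap is then $4\operatorname{gap}(F)+2$, which is never zero and is negative exactly when $\operatorname{gap}(F)<0$.

## 3 Main Theorem and Proof Outline

Call a channel *flat* if it is the uniform distribution on one, two or four elements of $\mathbb F_2^2$.

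**Theorem 3.1.** *Fix a Pauli channel $p$ with arbitrary real entries.*

1. *If $p$ is flat, then $\mathrm{MLD}(p)$ is solvable in polynomial time.*
2. *Otherwise $\mathrm{MLD}(p)$ is PP-hard. More precisely, every language in PP can be decided in polynomial time by one call to the decoder. The call is made on a syndrome of positive probability, and it does not matter how the decoder breaks ties.*

*If $p$ is rational and not flat, then deciding whether one given class is more likely than another with the same syndrome is PP-complete under many-one reductions.*

The hardness proof has three steps.

- In Section 4 we choose a syndrome that switches off all sites outside a prescribed set. The decoder then reveals the sign of a weighted sum of open strings. A string pays a factor $\mu\in(0,1)$ for each site it uses.
- In Section 5 we encode a circuit by a function $f(\xi,\eta)$ of two bit vectors, and draw two chains of cycles. A green path chooses one arc of each green cycle, giving $\xi$. A blue path does the same, giving $\eta$. A site where the two paths cross is paid for only once, and this produces the weight $\mu^{-2f(\xi,\eta)}$.
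- In Section 6 we bound the strings that follow the rim instead of the two chains. We make the rim frustrated and give the chains many parallel routes, so that the chains dominate.

## 4 Switching Off Sites via the Fourier Expansion

A *design* consists of a set of *active* sites and a set $\Sigma$ of green segments through active sites. We require all $k$ sites on the base to be active. A string is *admissible* if it uses only active sites.

Given numbers $\mu$, $r_\pm$, $R_\pm$, $r^*_\pm$ and a vector $\epsilon\in\{+,-\}^{k+1}$, the weight of an admissible string $S$ is
$$w_\epsilon(S)=(-1)^{|S\cap\Sigma|}\,\mu^{\#\{\text{sites used by }S\}}\prod_{i=0}^k\rho_i(S).$$
For $i<k$, the factor $\rho_i(S)$ is $1$, $r_{\epsilon_i}$ or $R_{\epsilon_i}$ according as $S$ has zero, one or two rim edges at $b_i$. The factor $\rho_k(S)$ is $r^*_{\epsilon_k}$ if $S$ contains $g_kb_k$, and $1$ otherwise. Let $Z^{\rm op}_\epsilon$ and $Z^{\rm cl}_\epsilon$ be the total weights of the open and of the closed admissible strings.

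**Lemma 4.1.** *Let $p$ be a channel that is not flat. After a permutation of its entries, there are constants with*
$$0<\mu<1,\qquad r_\pm>0,\qquad 0\le R_\pm\le\mu,\qquad r^*_\pm\ge0\tag{2}$$
*and the following property. From any design one can compute in polynomial time an error $(x,z)$ such that $P(0,0)>0$ and*
$$P(a,b)=\sum_\epsilon\omega_b(\epsilon)\big(Z^{\rm cl}_\epsilon+(-1)^aZ^{\rm op}_\epsilon\big)\tag{3}$$
*for some numbers $\omega_b(\epsilon)\ge0$.*

*Proof.* Define $x$ as follows.

- At an inactive site, $x$ contains exactly one qubit.
- At an active site whose green segment is in $\Sigma$, it contains the two qubits at one end of that segment.
- Everywhere else, $x$ is zero.

For $c\in C^\perp$, an active site then contributes $-1$ to $(-1)^{c\cdot x}$ exactly when its green segment lies in $\varphi(c)\cap\Sigma$.

**Case I: $p$ has two nonzero entries.** Arrange that $p_{00}>p_{10}>0$, so that $0<\alpha<1$. Take $z=0$. Then $P(0,0)>0$ and $P(a,1)=0$. Moreover, $P(a,0)$ is a positive constant times
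$$\sum_{c\in C^\perp}(-1)^{a|c|+c\cdot x}\alpha^{|c|}.$$

Fix $S=\varphi(c)$ and sum over the red checks. An active site contributes $1+\alpha^4$ if $S$ does not use it, and $\pm2\alpha^2$ if $S$ does. An inactive site contributes $1-\alpha^4$ if $S$ does not use it, and $\alpha^2-\alpha^2=0$ if $S$ does. So (2) and (3) hold with
$$\mu=\frac{2\alpha^2}{1+\alpha^4},\qquad r_\pm=r^*_\pm=\alpha,\qquad R_\pm=\alpha^2 .$$

**Case II: $p$ has at least three nonzero entries.** Arrange that $p_{00}\ge p_{01}\ge p_{10}\ge p_{11}$. Then $p_{10}>0$. Since $p$ is not flat,
$$0<\alpha<1,\qquad \alpha\ge\beta\ge|\gamma| .$$
Define
$$r_\pm=\frac{\alpha\pm\beta\gamma}{1\pm\beta^2},\qquad R_\pm=\frac{\alpha^2\pm\gamma^2}{1\pm\beta^2},\qquad r^*_\pm=\frac{\alpha\pm\gamma}{1\pm\beta}.$$
We have $r_\pm>0$, $r^*_\pm\ge0$, $R_-\ge0$ and $0<R_+<1$. Also $R_-<1$, because
$$1-\alpha^2-\beta^2+\gamma^2=8(p_{00}p_{11}+p_{01}p_{10})>0 .$$
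Put $t_0=1+\alpha^4-\beta^4-\gamma^4>0$ and
$$\mu=\frac{2(\alpha^2-\beta^2\gamma^2)}{t_0}=\frac{R_++R_-}{1+R_+R_-}.$$
For $0\le R<1$, the Möbius transformation $y\mapsto(y+R)/(1+Ry)$ maps $[0,1)$ onto $[R,1)$. Hence $\max(R_+,R_-)\le\mu<1$, which proves (2).

Let $z$ contain one qubit at each active site and be zero elsewhere. In (1), fix $S=\varphi(c)$ and $S'=\varphi(c')$ and sum over the red checks. The result is a product of local factors.

*Active sites.* Here $x$ has even weight and $z$ has odd weight. Restricting all vectors to the four qubits of the site, its factor is
$$(-1)^{c\cdot x+c'\cdot z}\sum_{s,t\in\mathbb F_2}(-1)^t\prod_{q=1}^4\lambda(c_q+s,\,c'_q+t).$$
Suppose that $S'$ uses the site, and number the qubits so that $c'=(0,0,1,1)$. Since $c$ has even weight, $s_0:=c_1+c_3=c_2+c_4$. Adding $(s_0,1)$ to all four pairs $(c_q,c'_q)$ exchanges the first with the third and the second with the fourth. So the terms $(s,t)$ and $(s+s_0,t+1)$ cancel, and the factor is zero.

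If $S'$ does not use the site, we may take $c'=0$ there. The factor is then $t_0$ if $S$ does not use the site, and $(-1)^{c\cdot x}t_0\mu$ if it does.

*Inactive sites.* Here $x$ has odd weight and $z=0$. The same cancellation, with the roles of $c$ and $c'$ exchanged, shows that the factor is zero if $S$ uses the site. Otherwise the factor is a function $\theta(\sigma)$, where $\sigma\in\mathbb F_2^2$ records which of the two segments lie in $S'$.

Every character $\chi(\sigma)$ equals $(-1)^{c'\cdot z'}$ for some even-weight vector $z'$ on the four qubits. By Fourier inversion, $\sum_\sigma\chi(\sigma)\theta(\sigma)$ is $64$ times the probability that the error at the site lies in $(x,z')+\{0000,1111\}^2$. Hence $\theta$ is a nonnegative combination of characters.

*The rim.* We may now assume that $S$ is admissible and that $S'$ uses no active site. In particular $S'$ uses no base site. So for $i<k$ it contains both rim edges at $b_i$ or neither. Write $\tau_i=1$ or $\tau_i=0$ accordingly. If $S$ has $j$ rim edges at $b_i$, these two qubits contribute $\alpha^j$ when $\tau_i=0$, and $\gamma^j\beta^{2-j}$ when $\tau_i=1$. In both cases the contribution is
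$$\frac12\sum_{\epsilon_i=\pm1}\epsilon_i^{\tau_i}\big(\alpha^j+\epsilon_i\gamma^j\beta^{2-j}\big)=\frac12\sum_{\epsilon_i=\pm1}\epsilon_i^{\tau_i}(1+\epsilon_i\beta^2)\,\rho_i(S).$$
In the same way, the last rim edge contributes $\frac12\sum_{\epsilon_k}\epsilon_k^{\tau_k}(1+\epsilon_k\beta)\rho_k(S)$, where $\tau_k$ records whether it lies in $S'$.

For fixed $\epsilon$, the sums over $S$ and $S'$ now separate. This gives (3), with $\omega_b(\epsilon)$ equal to a positive number times
$$\sum_{S'}(-1)^{b\,[S'\text{ open}]}\prod_{i=0}^k\epsilon_i^{\tau_i}\prod_{\text{inactive sites}}\theta(\sigma).$$
The strings $S'$ that use no active site form a vector space over $\mathbb F_2$. The summand is a nonnegative combination of characters of this space, so the sum is nonnegative.

Finally we show that $P(0,0)>0$. The restriction of $(x,z)$ to the rim and to the inactive sites has positive probability, since $p_{00},p_{10}>0$. At an active site, the probability of $(x,z)+\{0000,1111\}^2$ is $1/64$ times the sum of the local factors above. This is $t_0(1+3\mu)/64$ or $t_0(1-\mu)/64$, and both are positive. Hence some error in the class of $(x,z)$ has positive probability. ∎

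**Corollary 4.2.** *If $Z^{\rm op}_\epsilon>0$ for all $\epsilon$, then every most likely class has $a=0$, and $P(0,0)>P(1,0)$. If $Z^{\rm op}_\epsilon<0$ for all $\epsilon$, then every most likely class has $a=1$, and $P(0,0)<P(1,0)$.*

*Proof.* By (3),
$$P(0,b)-P(1,b)=2\sum_\epsilon\omega_b(\epsilon)Z^{\rm op}_\epsilon .$$
If $P(0,b)$ or $P(1,b)$ is positive, then some $\omega_b(\epsilon)$ is positive. The difference is then nonzero and has the common sign of the $Z^{\rm op}_\epsilon$. This applies to $b=0$ and to the value of $b$ in any most likely class. ∎

From now on the constants in (2) are fixed. Choose $K\ge1$ such that $1/K\le r_\pm\le K$ and $r^*_\pm\le K$.

## 5 Encoding a Circuit by Crossings

### 5.1 From Circuits to Tables

**Lemma 5.1.** *From a circuit $F$ with $\operatorname{gap}(F)\neq0$ one can compute, in polynomial time, an odd number $m$ and tables*
$$f_{ij}:\{0,1\}^2\to\mathbb Z_{\ge0}\qquad(1\le i\le m,\ 1\le j\le m+1)$$
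*with polynomially bounded entries and the following property. Let $f(\xi,\eta)=\sum_{i,j}f_{ij}(\xi_i,\eta_j)$, and let $f^*$ be its maximum. Then*
$$\Phi=\sum_{\xi\in\{0,1\}^m}\ \sum_{\eta\in\{0,1\}^{m+1}}(-1)^{\xi_1}\mu^{2(f^*-f(\xi,\eta))}$$
*has the sign of $\operatorname{gap}(F)$, and $|\Phi|\ge\frac12$.*

*Proof.* Use AND and NOT gates. Introduce a bit for each input and each gate, with $y_1$ for the output. Assign the penalty $yy'-2yy''-2y'y''+3y''$ to a gate $y''=y\wedge y'$. Assign the penalty $2yy'-y-y'+1$ to a gate $y'=\neg y$. Each penalty is nonnegative and vanishes exactly when its gate is correct. If necessary, add one more bit, with itself as its penalty, so that the number $m$ of bits is odd.

Using $y_i=y_i^2$, write the total penalty as $c_0+\sum c_{ij}y_iy_j$. Put $B=1+|c_0|+\sum|c_{ij}|$ and
$$Q(\xi,\eta)=c_0+\sum_{i,j\le m}c_{ij}\xi_i\eta_j+B\sum_{i\le m}(\xi_i-\eta_i)^2+\eta_{m+1}.$$
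The function $Q$ takes nonnegative integer values. Its zeros are in bijection with the inputs of $F$, and at each zero $\xi_1$ is the output.

Choose an integer $M=O(m)$ with $2^{2m+1}\mu^{2M}\le\frac12$. Write $-MQ$ as a sum of tables, and add constants to make them nonnegative. Then $f^*-f=MQ$, so $|\Phi-\operatorname{gap}(F)|\le\frac12$. ∎

### 5.2 The Design

Let $W\ge1$ bound the entries of the tables, and put
$$D=3W+1,\qquad H=8m+12,\qquad U=2mD+3W(2m+2).$$
We choose positive integers $h$ and $\ell$ in Section 6, and set $k=2\ell+4$. We draw in the coarse coordinates
$$\langle s,t\rangle=g_{\ell+1}+3(s,t).$$
Green lines follow the coarse lattice $\mathbb Z^2$, and blue lines follow the coarse lattice $(\mathbb Z+\frac12)^2$. An arrow denotes one coarse step, which consists of three segments.

**Blue lanes.** For $1\le j\le m+1$ and $\eta\in\{0,1\}$, put $\nu=2j-1+\eta$. The blue lane $(j,\eta)$, also called blue lane number $\nu$, is the horizontal line from $\langle\frac12,4\nu+\frac12\rangle$ to $\langle-U-\frac12,4\nu+\frac12\rangle$.

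**Green lanes.** For $1\le i\le m$ and $\xi\in\{0,1\}$, the green lane $(i,\xi)$ starts at $\langle-(2i-2+\xi)D,\,1\rangle$ and makes three steps up. Then, for $\nu=1,\dots,2m+2$ in turn, it makes a *run* of $W$ blocks followed by four steps up. The run with $\nu=2j-1+\eta$ consists of

- $f_{ij}(\xi,\eta)$ blocks $\leftarrow\uparrow\leftarrow\downarrow\leftarrow$, and
- $W-f_{ij}(\xi,\eta)$ blocks $\leftarrow\downarrow\leftarrow\uparrow\leftarrow$.

All green lanes have the same length and end at coarse height $H$. They are disjoint. Indeed, at each height a lane stays in an interval of length at most $3W$, and the intervals for consecutive lanes are shifted by $D$.

Run $\nu$ starts at height $4\nu$. A block of the first kind crosses blue lane $\nu$ twice, and a block of the second kind does not cross it. The four steps after the run cross it once. Hence
$$\text{green lane }(i,\xi)\text{ and blue lane }(j,\eta)\text{ share exactly }1+2f_{ij}(\xi,\eta)\text{ sites.}\tag{4}$$

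**The green chain.** Join the lanes $(i,0)$ and $(i,1)$ by horizontal lines at the bottom and at the top. This forms green cycle $i$. For $i<m$, join lane $(i,1)$ to lane $(i+1,0)$ by a horizontal line, at the top if $i$ is odd and at the bottom if $i$ is even. Join $g_{\ell+1}=\langle0,0\rangle$ to $\langle0,1\rangle$. Since $m$ is odd, the chain ends at the top of lane $(m,1)$.

**The blue chain.** Join the lanes $(j,0)$ and $(j,1)$ by vertical lines at both ends. This forms blue cycle $j$. For $j\le m$, join lane $(j,1)$ to lane $(j+1,0)$ by a vertical line, on the left if $j$ is odd and on the right if $j$ is even. Join $b_{\ell+2}=\langle\frac12,-\frac16\rangle$ vertically to the right end of lane $(1,0)$. Since $m+1$ is even, the chain ends at the right end of lane $(m+1,1)$.

Every cycle is entered and left at opposite corners. So its two arcs have equal length, and each contains exactly one lane. The two chains cross each other only along lanes.

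**The leads.** From the end of the green chain, repeat the following $h$ times: make one step left, then attach a coarse unit square that is entered at its lower right corner and left at its upper left corner. After that, go straight left to a green terminal. This is the *green lead*. The *blue lead* is formed in the mirror-image way from the end of the blue chain, going right to a blue terminal. The leads cross neither each other nor the chains.

Apart from the two final straight stretches, the drawing lies within distance $O(U+H+h)$ of $g_{\ell+1}$. We take $\ell$ so large that this part is well inside the two slanted sides of $T_k$.

Each segment of a forward path along the green lead decreases $u-v$ by one. At the start of that lead, $u-v<\ell$. The same holds for the blue lead and $k-u-v$. Therefore
$$\text{all forward paths along a given lead have the same length, which is at most }\ell.\tag{5}$$

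**The base.** For $i<k$, *cell* $i$ is the triangle formed by the base segment $g_ig_{i+1}$ and the two rim edges at $b_i$. Cells $0,\dots,\ell-1$ form the *left rail*, and cells $\ell+3,\dots,2\ell+2$ form the *right rail*. Each rail has $\ell$ cells.

The active sites are those on the base, the chains and the leads. The set $\Sigma$ consists of the base segments of both rails and one segment of the green lane $(1,1)$.

### 5.3 Unwanted Segments

Activating a site makes both of its segments available. Call a segment through an active site a *stub* if it does not belong to the base, a chain or a lead.

**Lemma 5.2.** *An admissible string contains no stubs, except possibly:*

- *the three blue stubs that form a path from $b_\ell$ to $b_{\ell+1}$ around $g_{\ell+1}$;*
- *the blue stub from $b_{k-1}$ to the terminal $(k-\frac12,\frac12)$.*

*Proof.* Regard the base as part of the green drawing. Both drawings have maximum degree three.

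Consider a stub that crosses a vertical green segment. Its ends are at distance $\frac12$ from a vertical coarse green line, so they are not on a vertical coarse blue line. If an end were on the blue drawing, it would be an interior point of a horizontal coarse blue edge. That edge would contain the stub, which is impossible. The same argument applies to the other direction and the other color. So no stub touches the drawing of its own color.

Two stubs share an end only if the segments they cross are sides of one unit square. Parallel coarse lines are at distance at least three, so these sides meet at a coarse vertex. That vertex has degree at most three. Hence the stubs form disjoint paths, each with at most three edges.

Such a path can occur in a string only if each of its ends is a point $b_i$ or a terminal. The stubs that meet some $b_i$ are the base stubs. The only stub that meets a terminal is the last base stub, since each lead approaches only the side whose terminals have its own color. The only path containing two base stubs is the one around $g_{\ell+1}$. ∎

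## 6 Dominating the Boundary and Completing the Dichotomy

By Lemma 5.2, the edges that can occur in an admissible string fall into five parts: the two rails, the two leads, and the rest, which we call the *core*. The core consists of

- the two chains;
- the *junction*, formed by cells $\ell,\ell+1,\ell+2$ and the three stubs around $g_{\ell+1}$;
- the *end piece*, formed by cell $k-1$, its stub and the edge $g_kb_k$.

Different parts share no site and no point $b_i$, so weights multiply over the parts. Let $N$ be the number of edges in the core. It is polynomial in the size of $F$ and does not depend on $h$ or $\ell$.

**Lemma 6.1.** *For a suitable $h=O(N)$, the number $Z^{\rm op}_\epsilon$ has the sign of $\Phi$ for every $\epsilon$.*

*Proof.* Each rail and each lead is a series of cycles and paths. A string either passes through it from end to end, or contains only whole cycles of it. Call these two states *on* and *off*. The *on-weight* and the *off-weight* are the total weights of the edge sets in the two states.

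*Rails.* A rail cell with $R=R_{\epsilon_i}$ has on-weight $R-\mu$ and off-weight $1-\mu R>0$. By (2),
$$|R-\mu|=\mu-R\le\mu(1-\mu R).$$
So each rail has positive off-weight, and its on-weight is at most $\mu^\ell$ times its off-weight in absolute value.

*Leads.* By (5), each lead has on-weight at least $2^h\mu^\ell$. Its off-weight is $(1+\mu^{12})^h$, since each of its squares has twelve segments. Put
$$\kappa=\frac{1+\mu^{12}}2<1 .$$
On either side, the state "rail on, lead off" therefore has absolute weight at most $\kappa^h$ times that of "rail off, lead on".

*Open strings.* Counting degrees at the green terminals shows that a string is open exactly when one of the left rail and the green lead is on and the other is off. Counting at the blue terminals gives the same condition for the right rail and the blue lead. So $Z^{\rm op}_\epsilon$ is a sum of four terms.

In each term, the sum over the core has absolute value at most $2^NK^5$, because the core contains five of the points $b_i$. Divide $Z^{\rm op}_\epsilon$ by the positive product of the two rail off-weights and the two lead on-weights. The quotient is
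$$Y+E,\qquad |E|\le3\cdot2^NK^5\kappa^h,\tag{6}$$
where $Y$ is the sum over the core with both leads on and both rails off.

*The main term.* A string counted by $Y$ passes through both chains. It takes exactly one arc of each cycle, and so determines $(\xi,\eta)$. The arcs of a cycle have equal length. By (4), the two paths in the chains use $n_0-2f(\xi,\eta)$ sites, for some constant $n_0$. Their sign is $(-1)^{\xi_1}$.

The remaining edges lie in the junction and the end piece. These share sites only with the first segment of each chain, and those segments are always present. So the remaining edges contribute a factor $J$ that does not depend on $(\xi,\eta)$.

None of these edges is in $\Sigma$, so by (2) all terms of $J$ are nonnegative. One term comes from the path $g_{\ell+1}g_{\ell+2}b_{\ell+2}$ with the end piece empty. Hence $J\ge\mu/K$. We obtain
$$Y=J\,\mu^{\,n_0-2f^*}\,\Phi .$$
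Since $n_0-2f^*\le N$ and $|\Phi|\ge\frac12$, we have $|Y|\ge\mu^{N+1}/(2K)$. For a suitable $h=O(N)$ this exceeds the bound on $|E|$ in (6). ∎

*Proof of Theorem 3.1.* Suppose that $p$ is flat. Its support is an affine subspace of $\mathbb F_2^2$. So the possible errors with a given syndrome are equally likely, and they form an affine space or the empty set. All classes that meet this space meet it in equally many errors. Gaussian elimination finds a point of the space, and its class is a most likely one. If the space is empty, all four classes have probability zero.

Suppose that $p$ is not flat, and let $F$ be a circuit with $\operatorname{gap}(F)\ne0$. Compute the tables of Lemma 5.1. Choose $h$ as in Lemma 6.1, and then $\ell$ as in Section 5.2. The design has polynomial size. The construction depends on $p$ only through a permutation and finitely many integer constants, so no computation with real numbers is needed.

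Lemma 4.1 turns the design into a syndrome of positive probability. By Lemmas 5.1 and 6.1 and Corollary 4.2, every most likely class has $a=1$ if $\operatorname{gap}(F)<0$, and has $a=0$ otherwise. This proves part 2.

Corollary 4.2 also shows that $P(1,0)>P(0,0)$ if and only if $\operatorname{gap}(F)<0$. So comparing two classes is PP-hard under many-one reductions. If $p$ is rational with common denominator $d$, then $d^nP(a,b)$ is a #P function of the input. Comparing two #P functions is in PP. ∎

## 7 A Sample of Channels

**Bit-flip noise.** Each qubit suffers $X$ with probability $\varepsilon$. Decoding is PP-hard unless $\varepsilon\in\{0,\frac12,1\}$. The same holds when $X$ and $Z$ occur independently, each with probability $\varepsilon$. For the surface code, both problems are solvable in polynomial time [2].

**Depolarizing noise.** Each of $X,Y,Z$ occurs with probability $\varepsilon/3$. Decoding is PP-hard unless $\varepsilon\in\{0,\frac34\}$. This includes $\varepsilon=1$, where all possible errors are equally likely.

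**The three-spin Ising model.** Put a spin $s_f=\pm1$ on each check $f$. For $x\in\mathbb F_2^n$, let
$$Z(x)=\sum_s\exp\Big(J\sum_q(-1)^{x_q}\prod_{f\ni q}s_f\Big).$$
This is the $\pm J$ three-spin model on a triangular region of the Union Jack lattice, with no vacancies. As in [9], $Z(x)$ is proportional to the probability of the class of $x$ under bit-flip noise with $\varepsilon/(1-\varepsilon)=e^{-2J}$. By Theorem 3.1, deciding whether $Z(x+\mathbf 1)>Z(x)$ is PP-hard for every fixed real $J\ne0$.
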